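# Maximum likelihood estimation of the $p_1$-model in dense and sparse directed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $p_1$-model of Holland and Leinhardt (1981) describes a directed network by a sender effect and a receiver effect for each node, together with a reciprocity parameter. When maximum likelihood works in this model is a long-standing question. We answer it for all parameters under which each dyad is empty with probability bounded away from zero and no single node dominates. The maximum likelihood estimator attains the local minimax rate in the $\ell_\infty$-norm, which we determine explicitly. This gives a necessary and sufficient condition for consistency, covering sparse graphs, unbounded degree heterogeneity and diverging reciprocity. We also prove asymptotic normality with an explicit bias. The $\chi^2$-calibration of the likelihood ratio test of reciprocity is valid in a wide class of sparse graphs, but can fail in dense graphs. The proofs use an inversion argument of Stewart and Schweinberger, with a resolvent bound in place of diagonal dominance.

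## 1 Introduction

Many networks are directed: people name friends, firms supply firms, and accounts follow accounts. In such data, nodes differ widely in the number of edges they send and receive, and edges tend to be returned.

The $p_1$-model (Holland and Leinhardt, 1981) captures both features. It is an ancestor of the $\beta$-model and of exponential-family random graph models. Its simpler relatives now have a well-developed large-sample theory, whereas basic questions about the model itself remain.

### 1.1 Three questions

The model has $2N$ free parameters and is fitted to one graph on $N$ nodes, so classical likelihood theory does not apply. This gap, recorded in the survey of Goldenberg et al. (2010), leaves three questions:

I. For which parameters does the maximum likelihood estimator exist and estimate all coordinates consistently?

II. Can another estimator succeed where maximum likelihood fails?

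III. What is its limit law, and are the customary intervals and tests for reciprocity justified?

For the undirected $\beta$-model, consistency and normality are due to Chatterjee, Diaconis and Sly (2011) and Yan and Xu (2013). Yan, Leng and Zhu (2016) treated directed graphs without reciprocity. With reciprocity, Rinaldo, Petrović and Fienberg (2013) studied the geometry of existence, and Yan and Leng (2015) gave simulation evidence. Feng, Tian and Yan (2026) describe consistency of maximum likelihood in the $p_1$-model as unresolved, and establish consistency and normality of a different estimator, based on triples of dyads.

The closest other work is in econometrics. Fernández-Val and Weidner (2016), Graham (2017), Dzemski (2019) and Hughes (2022) derive the bias that node effects induce in estimators of common parameters in dense arrays, the last two allowing dependence within dyads. Yan, Li and Zhang (2026) study a penalized likelihood for a directed model with reciprocity and logarithmically diverging node effects. In the dense case with bounded parameters, our Theorem 2 is a result of this known type. We know of no earlier necessary and sufficient condition for consistency in the $p_1$-model, and of no matching upper and lower bounds.

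### 1.2 Probabilistic framework

All parameters may depend on $N$. We bound the odds of a nonempty dyad from above but not from below. Expected degrees can therefore be of different orders of magnitude, and the reciprocity parameter can diverge in either direction. Divergence matters, because a sparse homogeneous graph returns a positive fraction of its edges only if this parameter grows (Krivitsky and Kolaczyk, 2015).

### 1.3 Statistical guarantees

We start from an idea of Stewart and Schweinberger (2020), developed for undirected graphs with dependent edges. If the inverse Hessian is bounded in the $\ell_\infty$-norm on a ball of fixed radius, then concentration of the sufficient statistics yields both existence of the estimator and its convergence rate.

Such bounds are usually obtained from diagonal dominance (Hillar, Lin and Wibisono, 2012). Reciprocity destroys this property. In the row of the Fisher information belonging to a sender effect, the entries for the other nodes' receiver effects already add up to the diagonal entry, and the covariances within dyads come on top of them. We replace diagonal dominance by two conditions that ignore signs: a spectral gap, and domination of all rows by one summable vector.

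### 1.4 Structure

Section 2 describes the model. Section 3 states the results and proves the convergence rate. The remaining proofs are in the appendices.

### 1.5 Notation

The closed $\ell_\infty$-ball with center $\theta$ and radius $R$ is $\mathcal B(\theta,R)$. The largest absolute row sum of a matrix is $|\!|\!|\cdot|\!|\!|_\infty$. The spectral, Frobenius and nuclear norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$. We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on the constant $L$ introduced below, and $f\asymp g$ if $f\lesssim g\lesssim f$.

## 2 Probabilistic framework

Let $N\ge4$, and let $X_{ij}$ indicate an edge from $i$ to $j\ne i$. The dyads $d=\{i,j\}$ are independent, with
$$
\mathbb P_\theta(X_{ij}=y,\ X_{ji}=y')\ \propto\ \exp\big((\alpha_i+\beta_j)y+(\alpha_j+\beta_i)y'+\rho\,yy'\big),\qquad y,y'\in\{0,1\}.
$$
Here $\theta=(\alpha,\beta,\rho)\in\mathbb R^{2N+1}$, and the usual density parameter is absorbed into $\alpha$ and $\beta$. The law does not change along $\mathbf n=(\mathbf 1,-\mathbf 1,0)$, so we take $\Theta=\{\theta:\sum_i\alpha_i=\sum_i\beta_i\}$. The data-generating parameter is $\theta^\star\in\Theta$, and $\widehat\theta$ is the maximizer of the likelihood over $\Theta$.

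### 2.1 Parameterization

In a nonempty dyad, a node has one of three roles. It sends an unreturned edge ($k=1$), receives an unreturned edge ($k=2$), or takes part in a mutual pair ($k=3$). Its partner then has role $\bar k$, where $\bar1=2$, $\bar2=1$ and $\bar3=3$. For any $x=(a,b,r)\in\mathbb R^{2N+1}$, put
$$
x_{i,1}=a_i,\qquad x_{i,2}=b_i,\qquad x_{i,3}=a_i+b_i+r/2. \tag{2.1}
$$
If $\omega$ is the state of $\{i,j\}$ in which $i$ has role $k$, put $z_\omega(x)=x_{i,k}+x_{j,\bar k}$. Then $z_\omega(\theta)$ is the log odds of $\omega$ against the empty state.

Let $Z_d(x)$ equal $z_\omega(x)$ if dyad $d$ is in state $\omega$, and $0$ if it is empty. The loglikelihood is
$$
\ell(\theta)=\sum_dZ_d(\theta)-\psi(\theta),\qquad \psi(\theta)=\sum_d\log\Big(1+\sum_{\omega\in d}e^{z_\omega(\theta)}\Big).
$$
The score of dyad $d$ is the linear functional $\xi_d=Z_d-\mathbb E_\theta Z_d$, and the total score is $S=\sum_d\xi_d$. Derivatives of $\psi$ of order at least two are sums over $d$ of joint cumulants of $\xi_d$. The Fisher information $\mathcal I=\nabla^2\psi$ has null space $\mathbb R\mathbf n$. Hence a solution of the likelihood equations is the unique maximizer, up to multiples of $\mathbf n$.

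Define
$$
w_\omega=e^{z_\omega(\theta^\star)},\qquad W_k=\sum_ie^{\theta^\star_{i,k}},\qquad \pi_{i,k}=\frac{e^{\theta^\star_{i,k}}}{W_k},\qquad \mu_{i,k}=e^{\theta^\star_{i,k}}\,W_{\bar k}.
$$
The state of $\{i,j\}$ in which $i$ has role $k$ has odds $w_\omega=\mu_{i,k}\pi_{j,\bar k}$.

**Assumption A.** *There is a constant $L\ge1$, independent of $N$, such that $w_\omega\le L$ for all $\omega$. In addition, $\pi_{i,k}\le1/4$ for all $i$ and $k$.*

The first condition keeps the probability of an empty dyad away from zero, and the second prevents one node from dominating a role. Together they imply that the expected number of dyads in which $i$ has role $k$ is of order $\mu_{i,k}$.

### 2.2 Three special cases

We illustrate the results with three classes of data-generating parameters, each subject to Assumption A. In every case, the fitted model has all $2N$ free parameters.

**Model 1: bounded reciprocity.** Here $|\rho^\star|\le L$, and degree heterogeneity is not restricted further.

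**Model 2: bounded heterogeneity.** The $\alpha_i^\star$ and $\beta_i^\star$ lie within $L$ of their averages $\bar\alpha$ and $\bar\beta$, and $\rho^\star$ is not restricted further. The expected numbers of unreturned and mutual ties of a node are of order
$$
u_N=Ne^{\bar\alpha+\bar\beta}\qquad\text{and}\qquad m_N=Ne^{2\bar\alpha+2\bar\beta+\rho^\star}.
$$

**Model 3: no heterogeneity.** All $\alpha_i^\star$ and $\beta_i^\star$ are equal.

## 3 Statistical guarantees

We first quantify the information in one graph. We then derive convergence rates and limit laws, and apply them to Models 1–3. Assumption A is in force throughout, except in Proposition 1.

### 3.1 Quantifying information

By (2.1), two of the three components of a node determine the third once $r$ is known, while all three are needed to determine $r$. This suggests defining
$$
\kappa_i=\operatorname{median}(\mu_{i,1},\mu_{i,2},\mu_{i,3}),\qquad M_N=\sum_{i=1}^N\min(\mu_{i,1},\mu_{i,2},\mu_{i,3}).
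$$
With $\kappa_{(1)}\le\dots\le\kappa_{(N)}$ the ordered values, let
$$
\varepsilon_N=\max_{1\le j\le N}\sqrt{\frac{\log(1+j)}{\kappa_{(j)}}}+\frac1{\sqrt{M_N}}. \tag{3.1}
$$

The proofs use coordinates adapted to these quantities. For each $i$, choose a role $k_i$ minimizing $\mu_{i,k}$. Describe $x$ by the $2N$ numbers $x_s$, where $s=(i,k)$ and $k\ne k_i$, and by $x_\rho=r$. Functionals and Hessians are expressed in the same coordinates. We write $e_s$ for the basis vectors and $|\cdot|_1$, $|\cdot|_\infty$ for the norms in these coordinates. By (2.1), $|x|_\infty$ and $\|x\|_\infty$ differ by a factor of at most $5/2$.

Let $D$ be the diagonal matrix with entries $\mu_s$, where $\mu_\rho=M_N$. To remove the null direction $\mathbf n$, set $T=W_1W_2$ and
$$
g(x)=\sum_i(\pi_{i,1}a_i-\pi_{i,2}b_i),\qquad \Psi(\theta)=\psi(\theta)+\frac T2\,g(\theta-\theta^\star)^2,\qquad H=\nabla^2\Psi .
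$$
Since $g(\mathbf n)=2$,
$$
Hx=f\ \text{ and }\ f(\mathbf n)=0\quad\Longrightarrow\quad g(x)=0\ \text{ and }\ \mathcal Ix=f. \tag{3.2}
$$

**Lemma 1.** *The following bounds hold for all $\theta\in\mathcal B(\theta^\star,2)$.*

*(a) $x^\top Hx\gtrsim x^\top Dx$.*

*(b) $\sum_d\mathbb E_\theta|\xi_d(x)|\lesssim|Dx|_1$ and $|\xi_d(x)|\lesssim|x|_\infty$. For $m=2,3,4$,*
$$
|\nabla^m\Psi[x,y_2,\dots,y_m]|\lesssim|Dx|_1\prod_{l=2}^m|y_l|_\infty .
$$

*(c) If $s$ belongs to node $i$ and $t$ belongs to node $j\neq i$, then $|H_{st}|\lesssim\mu_s(\pi_{j,1}+\pi_{j,2}+\pi_{j,3})$.*

The proof is in Appendix A.

### 3.2 Convergence rates

**Theorem 1.** *There are constants $C,c>0$, depending only on $L$, with the following properties. Let $\mathcal N=\mathcal B(\theta^\star,1)\cap\Theta$.*

*(a) For all $\theta\in\mathcal N$ and all $t\ge1$ with $Ct\varepsilon_N\le1$,*
$$
\mathbb P_\theta\big(\widehat\theta\text{ exists and }\|\widehat\theta-\theta\|_\infty\le Ct\varepsilon_N\big)\ \ge\ 1-Ce^{-t^2}.
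$$

*(b) Every estimator $\widetilde\theta$ satisfies*
$$
\sup_{\theta\in\mathcal N}\mathbb P_\theta\big(\|\widetilde\theta-\theta\|_\infty\ge c\min(\varepsilon_N,1)\big)\ \ge\ \frac14 .
$$

Call an estimator *locally consistent* if its $\ell_\infty$-error tends to zero in probability, uniformly over $\mathcal N$. By Theorem 1, a locally consistent estimator exists if and only if $\varepsilon_N\to0$, and then $\widehat\theta$ is one. This answers Questions I and II. The rate shows two effects that are absent without reciprocity.

*Near-symmetry.* Large degrees do not suffice. If a node has many mutual ties but a bounded expected number of unreturned ones, then $\kappa_i$ is bounded and consistency fails.

*Rare roles.* Any one of a node's three roles may be rare. In particular, $\rho$ can be estimated when most nodes have no mutual tie.

The proof of Theorem 1 rests on two lemmas. The first is a local form of Lemmas 1 and 2 of Stewart and Schweinberger (2020), which we prove by the classical method of path lifting.

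**Lemma 2.** *Let $G:\mathbb R^p\to\mathbb R^p$ be smooth, and fix a norm on $\mathbb R^p$. Suppose that on the closed ball of radius $R$ about $\theta$, the Jacobian $G'$ has an inverse of induced norm at most $\Lambda$. If $\|y\|<R/\Lambda$, then $G(\vartheta)-G(\theta)=y$ has a solution with $\|\vartheta-\theta\|\le\Lambda\|y\|$.*

**Proof.** Solve $\dot\vartheta=G'(\vartheta)^{-1}y$ with $\vartheta(0)=\theta$. Inside the ball the speed is at most $\Lambda\|y\|<R$, so the solution stays in the interior up to time $1$. Along it, $G(\vartheta(t))=G(\theta)+ty$. ∎

The second lemma replaces diagonal dominance. Its core is a finite-dimensional version of the resolvent inequality of Carleman (1921). The estimate for powers of triangular matrices can be found in Gil' (2003).

**Lemma 3.** *Let $K$ be a square matrix with $|K_{st}|\le\nu_t$ for all $s,t$, where $\nu_t>0$ and $\sum_t\nu_t\le A$. Suppose that all eigenvalues of $I+K$ have modulus at least $\gamma>0$. Then*
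$$
|\!|\!|(I+K)^{-1}|\!|\!|_\infty\le1+A\Gamma,\qquad \Gamma=\frac1\gamma\sum_{m\ge0}\frac{(A/\gamma)^m}{\sqrt{m!}} .
$$

**Proof.** Let $V=\operatorname{diag}(\sqrt{\nu_t})$ and $\widetilde K=VKV^{-1}$. Then $|\widetilde K_{st}|\le\sqrt{\nu_s\nu_t}$, so $\|\widetilde K\|_F\le A$. By Schur's theorem, $I+\widetilde K$ is unitarily similar to $\Delta+R$, where $\Delta$ is the diagonal matrix of eigenvalues, $R$ is strictly upper triangular, and $\|R\|_F\le A$.

Put $U=\Delta^{-1}R$, and let $r_s$ be the squared Euclidean norm of row $s$ of $U$. The Cauchy–Schwarz inequality gives
$$
\|(U^m)_{s\cdot}\|_2^2\le r_s\sum_{t>s}\|(U^{m-1})_{t\cdot}\|_2^2 .
$$
By induction, for $m\ge1$,
$$
\|U^m\|_F^2\le\sum_{s_1<\dots<s_m}r_{s_1}\cdots r_{s_m}\le\frac{(A/\gamma)^{2m}}{m!}.
$$
Since $(\Delta+R)^{-1}=\sum_{m\ge0}(-U)^m\Delta^{-1}$, we obtain $\|(I+\widetilde K)^{-1}\|_{\rm op}\le\Gamma$.

Now let $(I+K)x=y$ with $\|y\|_\infty\le1$. Then $\|Vx\|_2\le\Gamma\|Vy\|_2\le\Gamma\sqrt A$, and therefore
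$$
|x_s|\le1+\sum_t\nu_t|x_t|\le1+\sqrt A\,\|Vx\|_2\le1+A\Gamma. \qquad ∎
$$

Eigenvalues do not depend on the inner product. We can therefore verify the spectral gap using the weights $\mu_s$ and the domination using entirely different weights $\nu_t$. This is what permits unbounded heterogeneity.

**Proof of Theorem 1.**

**Step 1: The inverse Hessian.** We claim that
$$
\sup_{\theta\in\mathcal B(\theta^\star,2)}|\!|\!|H^{-1}D|\!|\!|_\infty\lesssim1 . \tag{3.3}
$$
Let $\bar H$ be the block diagonal part of $H$, with a $2\times2$ block for each node and a $1\times1$ block for $\rho$. By Lemma 1(b), the rows of $D^{-1}H$ have bounded $\ell_1$-norm. By Lemma 1(a), the blocks of $D^{-1}\bar H$ have determinants bounded away from zero. Cramer's rule shows that the block diagonal matrix $\bar H^{-1}D$ has bounded entries.

Put $K=(\bar H^{-1}D)\,D^{-1}(H-\bar H)$, so that $I+K=\bar H^{-1}H$. By Lemma 1(b) and (c), $|K_{st}|\le\nu_t$, where $\nu_\rho=C_0$ and
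$$
\nu_t=C_0\big(\pi_{j,1}+\pi_{j,2}+\pi_{j,3}+|H_{\rho t}|/M_N\big)\qquad\text{for $t$ belonging to node $j$,}
$$
with $C_0\lesssim1$. The bound on row $\rho$ of $D^{-1}H$ gives $\sum_t\nu_t\lesssim1$.

The blocks of $\bar H$ are positive definite with diagonal entries $\lesssim\mu_s$. Hence $x^\top\bar Hx\lesssim x^\top Dx\lesssim x^\top Hx$, and the eigenvalues of $\bar H^{-1}H$ are bounded away from zero. Lemma 3 bounds $H^{-1}\bar H$, and multiplying by $\bar H^{-1}D$ proves (3.3). The same proof applies when row and column $\rho$ are deleted from $H$ and $D$.

**Step 2: Concentration.** Fix $\theta\in\mathcal N$. Let $Y_{i,k}$ be the number of dyads in which $i$ has role $k$, minus its mean. For $s=(i,k)$ we have $S_s=Y_{i,k}\pm Y_{i,k_i}$. This is a sum of independent, bounded, centered terms with variance $\lesssim\mu_s$, and $\mu_s\ge\kappa_i$. Likewise, $S_\rho$ is a sum of independent, bounded, centered terms with variance at most $H_{\rho\rho}\lesssim M_N$. For $0<u\le1$, Bernstein's inequality gives
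$$
\mathbb P_\theta\big(|D^{-1}S|_\infty>u\big)\le4\sum_ie^{-c_1u^2\kappa_i}+2e^{-c_1u^2M_N},
$$
where $c_1\gtrsim1$. For $u=\sqrt{2/c_1}\,t\varepsilon_N$, definition (3.1) bounds the right-hand side by
$$
4\sum_{j\ge1}(1+j)^{-2t^2}+2e^{-2t^2}\lesssim e^{-t^2}.
$$

**Step 3: Inversion.** Apply Lemma 2 to $G=D^{-1}\nabla\Psi$, with norm $|\cdot|_\infty$, radius $2/5$ and $y=D^{-1}S$. The ball lies in $\mathcal B(\theta^\star,2)$, so (3.3) applies. If $C$ is large enough, then outside the event of Step 2 we obtain $\vartheta$ with
$$
\nabla\Psi(\vartheta)-\nabla\Psi(\theta)=S,\qquad|\vartheta-\theta|_\infty\lesssim t\varepsilon_N . \tag{3.4}
$$
Evaluating the equation at $\mathbf n$ gives $g(\vartheta-\theta)=0$. Hence $\nabla\psi(\vartheta)=\nabla\psi(\theta)+S$, which is the likelihood equation. Moving $\vartheta$ along $\mathbf n$ into $\Theta$ at most doubles $\|\vartheta-\theta\|_\infty$. This proves (a).

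**Step 4: The lower bound.** By Lemma 1(b), the Kullback–Leibler divergence of $\mathbb P_{\theta^\star+\tau e_s}$ from $\mathbb P_{\theta^\star}$ is $\lesssim\tau^2\mu_s$ for $0\le\tau\le1/5$.

Let $j$ attain the maximum in (3.1). For each of the $j$ nodes with the smallest $\kappa_i$, choose a coordinate $s$ of that node with $\mu_s=\kappa_i$. Consider $\theta^\star$ and the $j$ points $\theta^\star+\tau e_s$, moved along $\mathbf n$ into $\Theta$, where
$$
\tau=c_2\min\Big(1,\sqrt{\log(1+j)/\kappa_{(j)}}\Big).
$$
For small $c_2$ these points lie in $\mathcal N$. Before the move, any two of them differ by $\tau$ at some node and agree at another. After it, they are therefore at least $\tau/2$ apart. Their divergences from $\mathbb P_{\theta^\star}$ are $\lesssim c_2^2\log(1+j)$.

For small $c_2$, every test among these points errs with probability at least $1/4$ at one of them. This follows from Fano's inequality if $j\ge2$ and from Pinsker's inequality if $j=1$. The two-point argument also applies to $\theta^\star$ and $\theta^\star+\tau e_\rho$, with $\tau=c_2\min(1,M_N^{-1/2})$. Using the larger of the two values of $\tau$ proves (b). ∎

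### 3.3 Limit laws

Let $\lambda\in\mathbb R^{2N+1}$ satisfy $\lambda^\top\mathbf n=0$ and $\|\lambda\|_1=1$. It may depend on $N$. Examples of $\lambda^\top\theta$ are $\rho$, $(\alpha_i-\alpha_j)/2$ and $(\alpha_i+\beta_j)/2$. With $\mathcal I^+$ the Moore–Penrose inverse of $\mathcal I(\theta)$, define
$$
\sigma(\theta)^2=\lambda^\top\mathcal I^+\lambda,\qquad B(\theta)=-\frac12\sum_d\mathbb E_\theta\big[(\lambda^\top\mathcal I^+\xi_d)(\xi_d^\top\mathcal I^+\xi_d)\big].
$$
The quantity $B$ is the classical first-order bias (Cox and Snell, 1968; Firth, 1993). Each expectation in it is a sum of four terms. Write $\sigma=\sigma(\theta^\star)$ and $B=B(\theta^\star)$.

**Theorem 2.** *Suppose that $\varepsilon_N\to0$.*

*(a) We have $|B|\lesssim\varepsilon_N^2$. If $\varepsilon_N^3=o(\sigma)$, then*
$$
\frac{\lambda^\top(\widehat\theta-\theta^\star)-B}{\sigma}\qquad\text{and}\qquad\frac{\lambda^\top(\widehat\theta-\theta^\star)-B(\widehat\theta)}{\sigma(\widehat\theta)}
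$$
*both converge in distribution to $N(0,1)$.*

*(b) Let $\lambda^\top\theta=\rho$. Then $\sigma^2\asymp1/M_N$, and the likelihood ratio statistic satisfies*
$$
\mathrm{LR}_N:=2\Big(\ell(\widehat\theta)-\max_{\theta:\ \rho=\rho^\star}\ell(\theta)\Big)=\Big(\frac{\widehat\rho-\rho^\star}{\sigma}\Big)^2\big(1+O_P(\varepsilon_N)\big).
$$

The proof is in Appendix B. Part (a) gives confidence intervals that can be computed from the observed graph. Unlike the condition in Theorem 1, the condition $\varepsilon_N^3=o(\sigma)$ is not claimed to be necessary.

### 3.4 Applications

We begin with bounded reciprocity, where the condition for consistency involves only familiar quantities.

**Corollary 1 (bounded reciprocity).** *Under Model 1, let $\delta_i$ be the smaller of the expected out-degree and the expected in-degree of node $i$. Then $\widehat\theta$ is locally consistent if and only if the expected number of mutual dyads diverges and $\sum_ie^{-t\delta_i}\to0$ for every $t>0$.*

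**Corollary 2 (bounded heterogeneity).** *Under Model 2,*
$$
\varepsilon_N^2\asymp\frac{\log N}{u_N}+\frac1{Nm_N},
$$
*so $\widehat\theta$ is locally consistent if and only if $u_N/\log N\to\infty$ and $Nm_N\to\infty$. The limit laws in Theorem 2(a) hold for:*

- *$\alpha_i-\alpha_j$ and $\beta_i-\beta_j$ ($i\ne j$), if $\rho^\star$ is bounded and $u_N/\log^{3/2}N\to\infty$;*
- *$\rho$, if $\rho^\star$ is bounded and $u_N/\log^3N\to\infty$;*
- *$\rho$, if $m_N\asymp u_N$ and $u_N^2/(N\log^3N)\to\infty$.*

The next two results concern $\lambda^\top\theta=\rho$. The first shows that the bias cannot be ignored, even in the simplest graphs.

**Corollary 3 (bias of the reciprocity estimator).** *Under Model 3, let $v=\operatorname{Var}X_{12}$ and $\chi=\operatorname{Cov}(X_{12},X_{21})$. Then*
$$
B=\frac{2\chi}{N(v^2-\chi^2)}+O(\sigma^2).
$$
*In particular, if $\rho^\star$ is fixed and every edge has probability $1/2$, then $(\widehat\rho-\rho^\star)/\sigma$ converges in distribution to $N\big(\sqrt2\sinh(\rho^\star/4),\,1\big)$.*

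**Corollary 4 (testing for reciprocity).** *Consider Model 2 with $\rho^\star=0$ and $u_N/\log^3N\to\infty$. If $u_N=o(N)$, then $\mathrm{LR}_N$ converges in distribution to $\chi^2_1$. There are dense examples with bounded parameters in which it converges to a noncentral $\chi_1^2$-law with positive noncentrality.*

The noncentrality in our example is numerically small, but it rules out a general Wilks theorem for this test.

Assumption A excludes dyads that are nonempty with probability tending to one. For such parameters we have a sufficient condition only.

**Proposition 1.** *There is an absolute constant $C$ such that, for every $\theta^\star\in\Theta$, with probability at least $1-1/N$ the estimator $\widehat\theta$ exists and*
$$
\|\widehat\theta-\theta^\star\|_\infty\le Ce^{10\|\theta^\star\|_\infty}\sqrt{\log N/N},
$$
*provided that the right-hand side is at most $1$.*

Thus $\widehat\theta$ is consistent whenever $\|\theta^\star\|_\infty\le\tau\log N$ with $\tau<1/20$. Yan, Leng and Zhu (2016) obtained a condition of this form for the model without reciprocity.

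## Supplementary materials

### Appendix A: Auxiliary results for Theorem 1

**Proof of Lemma 1.** On $\mathcal B(\theta^\star,2)$, each log odds is within $10$ of its value at $\theta^\star$. Hence state $\omega$ has probability $p_\omega\asymp w_\omega$, and the empty state has probability $p_\emptyset\gtrsim1$.

(a) Summing over unordered pairs of the four states of a dyad, with $z_\emptyset=0$,
$$
\operatorname{Var}Z_d(x)=\sum_{\{\omega,\omega'\}}p_\omega p_{\omega'}\big(z_\omega(x)-z_{\omega'}(x)\big)^2 . \tag{A.1}
$$
Keeping the pairs that contain the empty state gives
$$
x^\top Hx\gtrsim T\Big(\sum_{i\ne j}\pi_{i,1}\pi_{j,2}(a_i+b_j)^2+g(x)^2\Big)+W_3^2\sum_{i<j}\pi_{i,3}\pi_{j,3}(x_{i,3}+x_{j,3})^2 .
$$
Put $F=\sum_i(\pi_{i,1}a_i^2+\pi_{i,2}b_i^2)$, $\bar a=\sum_i\pi_{i,1}a_i$ and $\bar b=\sum_i\pi_{i,2}b_i$. Extended to all pairs $(i,j)$, the first sum equals $F+2\bar a\bar b$. Its diagonal terms add up to at most $F/2$, because $\pi_{i,k}\le1/4$. Also $g(x)^2=(\bar a-\bar b)^2\ge-2\bar a\bar b$. The expression in parentheses is therefore at least $F/2$.

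In the same way, the last sum is at least
$$
\sum_i(\pi_{i,3}-2\pi_{i,3}^2)x_{i,3}^2\ \ge\ \frac12\sum_i\pi_{i,3}x_{i,3}^2 .
$$
Thus $x^\top Hx\gtrsim\sum_{i,k}\mu_{i,k}x_{i,k}^2$. By (2.1), $r^2\le12\sum_kx_{i,k}^2$ for every $i$. Hence $M_Nr^2\le12\sum_{i,k}\mu_{i,k}x_{i,k}^2$, which proves (a).

(b) By (2.1), $|x_{i,k_i}|$ is at most $|r|/2$ plus the absolute values of the two retained coordinates of node $i$. Therefore
$$
\sum_\omega w_\omega|z_\omega(x)|\le\sum_{i,k}\mu_{i,k}|x_{i,k}|\le2|Dx|_1 . \tag{A.2}
$$
Together with $|z_\omega(x)|\le5|x|_\infty$, this gives the first two bounds. A joint cumulant is a linear combination of products of moments, and each product has one factor containing $\xi_d(x)$. This gives the bounds for $\psi$. For the added quadratic term, $T|g(x)|\le2|Dx|_1$ by (A.2), and $|g(y)|\le5|y|_\infty$.

(c) Only the dyad $d=\{i,j\}$ contributes to $\nabla^2\psi[e_s,e_t]$. Its contribution is at most a constant times
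$$
\sum_{\omega\in d}w_\omega|z_\omega(e_s)|=\sum_k\mu_{i,k}\pi_{j,\bar k}|(e_s)_{i,k}|\le2\mu_s\sum_k\pi_{j,k}.
$$
The added quadratic term contributes at most $T|g(e_s)||g(e_t)|\le2\mu_s(\pi_{j,1}+\pi_{j,2})$. ∎

### Appendix B: Proof of Theorem 2

Write $\varepsilon=\varepsilon_N$. At a point of $\mathcal B(\theta^\star,2)$, define
$$
h=H^{-1}\lambda,\qquad \eta_d=H^{-1/2}\xi_d,\qquad Q_x=H^{-1/2}\,\nabla^3\psi[x]\,H^{-1/2}=\sum_d\mathbb E\big[\xi_d(x)\,\eta_d\eta_d^\top\big].
$$
By (3.2), $\sigma^2=h^\top Hh=h^\top\mathcal Ih$ and $B=-\frac12\operatorname{tr}Q_h$. Moreover, $\sum_d\mathbb E\,\eta_d\eta_d^\top$ is the orthogonal projection onto the span of the possible values of the $\eta_d$.

By (3.1), $\mu_s\gtrsim\varepsilon^{-2}$ for all $s$, so Lemma 1(a) gives $|x|_\infty\lesssim\varepsilon(x^\top Hx)^{1/2}$. Transposing (3.3) gives $|DH^{-1}f|_1\lesssim|f|_1$. With Lemma 1(b), it follows that
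$$
\begin{gathered}
|h|_\infty\lesssim\varepsilon\sigma,\qquad|Dh|_1\lesssim1,\qquad\|\eta_d\|_2\lesssim\varepsilon,\\
\|Q_x\|_{\rm op}\lesssim|x|_\infty,\qquad\|Q_x\|_*\lesssim\varepsilon^2|Dx|_1 .
\end{gathered} \tag{B.1}
$$
In particular, $|B|\lesssim\varepsilon^2$.

**I. Expansion.** In parts I and II, all quantities are evaluated at $\theta^\star$. Let $\vartheta$ be the solution (3.4) for $\theta=\theta^\star$. Put $\hat x=\vartheta-\theta^\star$ and $x^0=H^{-1}S$. Both are $O_P(\varepsilon)$ in $|\cdot|_\infty$, by the proof of Theorem 1.

Taylor's theorem and Lemma 1(b) give $|D^{-1}(S-H\hat x)|_\infty\lesssim|\hat x|_\infty^2$. By (3.3), $|\hat x-x^0|_\infty=O_P(\varepsilon^2)$. Now expand (3.4) one order further and evaluate it at $h$. Since $|Dh|_1\lesssim1$,
$$
\begin{aligned}
\lambda^\top\hat x&=S(h)-\tfrac12\nabla^3\psi[h,\hat x,\hat x]+O_P(\varepsilon^3)\\
&=S(h)-\tfrac12\sum_{d,d'}\eta_d^\top Q_h\eta_{d'}+O_P(\varepsilon^3).
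\end{aligned}
$$

**II. The two leading terms.** The sum $S(h)=\sum_d\xi_d(h)$ has independent centered terms of size $O(\varepsilon\sigma)$ and variance $\sigma^2$. Lindeberg's theorem shows that $S(h)/\sigma$ converges to $N(0,1)$.

The double sum has mean $\operatorname{tr}Q_h=-2B$. Its diagonal and off-diagonal parts are uncorrelated. By (B.1), its variance is at most
$$
2\|Q_h\|_F^2+\sum_d\mathbb E(\eta_d^\top Q_h\eta_d)^2\ \lesssim\ \|Q_h\|_{\rm op}\|Q_h\|_*\ \lesssim\ \varepsilon^3\sigma=o(\sigma^2).
$$
As $\lambda^\top\hat x=\lambda^\top(\widehat\theta-\theta^\star)$, this proves the first limit in (a).

**III. Plugging in.** Let a dot denote differentiation in a direction $y$, at a point of $\mathcal B(\theta^\star,2)$. The derivative of $\sigma^2$ is $-\nabla^3\psi[y,h,h]$, which is $O(|y|_\infty\sigma^2)$ by (B.1). Next, $\dot h=-H^{-1}\nabla^3\psi[y,h]$, so
$$
|D\dot h|_1\lesssim|\nabla^3\psi[y,h]|_1\lesssim|y|_\infty .
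$$
Finally,
$$
-2\dot B=-\operatorname{tr}(Q_yQ_h)+\operatorname{tr}Q_{\dot h}+\operatorname{tr}\big(H^{-1}\nabla^4\psi[h,y]\big).
$$
The first two terms are $O(\varepsilon^2|y|_\infty)$ by (B.1). Writing fourth cumulants in terms of moments bounds the third by a constant times $\varepsilon^2|y|_\infty\sum_d\mathbb E|\xi_d(h)|$, which is of the same order.

Integrating from $\theta^\star$ to $\vartheta$ gives $\sigma(\widehat\theta)/\sigma=1+O_P(\varepsilon)$ and $B(\widehat\theta)-B=O_P(\varepsilon^3)$. This proves the second limit in (a).

**IV. The likelihood ratio.** Let $\lambda^\top\theta=\rho$. On $\mathcal B(\theta^\star,2)$, Lemma 1 gives
$$
1/M_N\lesssim1/H_{\rho\rho}\le(H^{-1})_{\rho\rho}\lesssim1/M_N ,
$$
and (3.3) gives $|h|_\infty\lesssim1/M_N$. The vector field $h/\sigma^2$ is therefore bounded, and its $\rho$-coordinate is $1$.

Follow its integral curve $\vartheta(t)$, parameterized by its $\rho$-coordinate $t$, from $\vartheta(\widehat\rho)=\vartheta$ to $t=\rho^\star$. The curve stays within $O_P(\varepsilon)$ of $\theta^\star$. By (3.2),
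$$
\frac{d}{dt}\nabla\ell(\vartheta(t))=-\frac{\lambda}{\sigma(\vartheta(t))^2}.
$$
Thus the gradient remains a multiple of $\lambda$, and $\vartheta(t)$ maximizes $\ell$ subject to $\rho=t$. The profile loglikelihood is stationary at $\widehat\rho$, and by part III its second derivative along the curve is $-\sigma^{-2}(1+O_P(\varepsilon))$. This proves (b). ∎

### Appendix C: Proofs of Corollaries 1–4

**Proof of Corollary 1.** When $|\rho^\star|\le L$, the odds of a mutual pair are at most $Le^L$ times the odds of either unreturned state of the same dyad. Hence $\mu_{i,3}\lesssim\min(\mu_{i,1},\mu_{i,2})$. It follows that $\kappa_i\asymp\delta_i$, and that $M_N$ has the order of the expected number of mutual dyads.

If the first term of (3.1) tends to zero, then for fixed $t>0$ we have $\sum_ie^{-t\kappa_i}\le\sum_j(1+j)^{-t_N}$ with $t_N\to\infty$, and this tends to zero. Conversely, $\sum_ie^{-t\kappa_i}\le1/2$ implies $je^{-t\kappa_{(j)}}\le1/2$. Then $\log(1+j)/\kappa_{(j)}\le t$ for all $j$. Now apply Theorem 1. ∎

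**Proof of Corollary 2.** Here $\mu_{i,1}\asymp\mu_{i,2}\asymp u_N$ and $\mu_{i,3}\asymp m_N$. Hence $\kappa_i\asymp u_N$ and $M_N\asymp N\min(u_N,m_N)$, which gives the rate.

For the node contrasts, use $\sigma^2\ge(\lambda^\top x)^2/x^\top\mathcal Ix$, with $a_i=1$, $b_i=-1$ and all other entries of $x$ zero. This gives $\sigma^2\gtrsim1/u_N$. For $\rho$, Theorem 2(b) gives $\sigma^2\asymp u_N^{-2}$ if $\rho^\star$ is bounded, and $\sigma^2\asymp(Nu_N)^{-1}$ if $m_N\asymp u_N$. In each case the stated condition implies $\varepsilon_N\to0$ and $\varepsilon_N^3=o(\sigma)$. ∎

**Proof of Corollary 3.** We have $B=-\frac12\partial_h\log\det H$. At a parameter of Model 3, the following four subspaces are $H$-orthogonal:

1. $\{a=b,\ \sum_ia_i=0,\ r=0\}$, of dimension $N-1$;
2. $\{a=-b,\ \sum_ia_i=0,\ r=0\}$, of dimension $N-1$;
3. $\mathbb R\mathbf n$;
4. the plane of vectors in which all $a_i$ and $b_i$ are equal.

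On the first subspace, $H$ is $\operatorname{Var}(X_{12}+X_{21})=2(v+\chi)$ times a fixed form. On the second, it is $\operatorname{Var}(X_{12}-X_{21})=2(v-\chi)$ times a fixed form. On the third, it is constant. The vector $h$ lies in the fourth, and this plane contributes $O(|h|_\infty)=O(\sigma^2)$ to the derivative.

Since $\mathcal Ih=\lambda$, moving along $h$ keeps the expected degrees fixed to first order, and raises the expected number of mutual dyads at unit rate. Hence $\partial_hv=0$ and $\partial_h\chi=\binom N2^{-1}$. Differentiating $(N-1)\log(v^2-\chi^2)$ gives the formula for $B$.

Let $P_{yy'}$ denote the dyad probabilities. Differentiating $\rho=\log(P_{00}P_{11}/P_{10}^2)$ along $h$ gives
$$
\sigma^2=\binom N2^{-1}\Big(\frac1{P_{00}}+\frac1{P_{11}}+\frac2{P_{10}}\Big).
$$
If edges have probability $1/2$, put $\varrho=\tanh(\rho^\star/4)$. Then $P_{00}=P_{11}=(1+\varrho)/4$, $P_{10}=(1-\varrho)/4$, $v=1/4$ and $\chi=\varrho/4$. Therefore
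$$
B/\sigma\to\sqrt2\,\varrho/\sqrt{1-\varrho^2}=\sqrt2\sinh(\rho^\star/4),
$$
and Theorem 2(a) applies by Corollary 2. ∎

**Proof of Corollary 4.** Write $u=u_N$, so that $\sigma\asymp1/u$. By Theorem 2 and Corollary 2, it suffices to find the limit of $B/\sigma$.

Under $\rho^\star=0$, the edges are independent with probabilities $p_{ij}\asymp u/N$. Put
$$
R_{ij}=X_{ij}-p_{ij},\qquad v_{ij}=p_{ij}(1-p_{ij}),\qquad V_i=\sum_jv_{ij},\qquad V'_j=\sum_iv_{ij}.
$$
Then
$$
\xi_d(x)=R_{ij}(a_i+b_j+rp_{ji})+R_{ji}(a_j+b_i+rp_{ij})+rR_{ij}R_{ji}.
$$
The vector $h/\sigma^2$ minimizes $x^\top\mathcal Ix$ subject to $r=1$. Hence $\xi_d(h)=\sigma^2\zeta_d$, where
$$
\zeta_d=f_{ij}R_{ij}+f_{ji}R_{ji}+R_{ij}R_{ji}
$$
and $f_{ij}$ is the residual from the $v_{ij}$-weighted least squares fit of $p_{ji}$ by sums $a_i+b_j$. In particular,
$$
\sum_jv_{ij}f_{ij}=\sum_iv_{ij}f_{ij}=0,\qquad\sum_d\mathbb E\zeta_d^2=\sigma^{-2}. \tag{C.1}
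$$

Let $\mathcal I_0$ be the restriction of $\mathcal I$ to $\{r=0\}$. By (3.2) and the last sentence of Step 1, a solvable system $\mathcal I_0x=y$ has a solution with $\|x\|_\infty\lesssim\|y\|_\infty/u$. We use this twice.

First, the normal equations of the fit have right-hand side $O(u^2/N)$, so $f_{ij}=O(u/N)$.

Second, let $y$ be the functional $a_i+b_j$. The vector with $a_i=1/V_i$, $b_j=1/V_j'$ and zeros elsewhere solves $\mathcal I_0x=y$ up to an error $O(1/N)$ in each entry. Let $G_{ij,kl}$ denote the value of $a_k+b_l$ at an exact solution. Then
$$
G_{ij,ij}=\frac1{V_i}+\frac1{V'_j}+O\Big(\frac1{Nu}\Big),\qquad G_{ij,ji}=O\Big(\frac1{Nu}\Big).
$$

Since $h$ is $\mathcal I$-orthogonal to $\{r=0\}$,
$$
\xi_d^\top\mathcal I^+\xi_d=\sigma^2\zeta_d^2+R_{ij}^2G_{ij,ij}+R_{ji}^2G_{ji,ji}+2R_{ij}R_{ji}G_{ij,ji}.
$$
Multiplying by $\zeta_d$, taking expectations and summing,
$$
-\frac{2B}{\sigma^2}=\sigma^2\sum_d\mathbb E\zeta_d^3+\sum_{i\ne j}f_{ij}v_{ij}(1-2p_{ij})G_{ij,ij}+2\sum_{i<j}v_{ij}v_{ji}G_{ij,ji}.
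$$
The first term is $O(1)$, by (C.1) and the boundedness of $\zeta_d$. The last term is $O(u/N)$, as is the effect of replacing $G_{ij,ij}$ by $1/V_i+1/V'_j$. Using the orthogonality relations in (C.1), we arrive at
$$
\frac B\sigma=\sigma\sum_{i\ne j}f_{ij}v_{ij}p_{ij}\Big(\frac1{V_i}+\frac1{V'_j}\Big)+O\Big(\frac1u\Big). \tag{C.2}
$$
The main term is $O(u/N)$, which proves the $\chi_1^2$-limit.

For the dense example, let $N$ be even, and split the nodes into two equal groups. Take $\alpha^\star_i=\beta^\star_i=0$ in the first group and $\alpha^\star_i=\beta^\star_i=-\log3$ in the second. Indexing by groups $k,l\in\{1,2\}$, we have $(p_{11},p_{12},p_{22})=(1/2,1/4,1/10)$. By symmetry, $f$ also depends only on the groups.

Let $n_{kl}$ be the number of ordered pairs of nodes of type $(k,l)$. By (C.1), $n_{kl}v_{kl}f_{kl}=(-1)^{k+l}q_N$ for some $q_N$. An additive fit preserves the interaction contrast $p_{11}-2p_{12}+p_{22}=1/10$, so
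$$
q_N\sum_{k,l}(n_{kl}v_{kl})^{-1}=1/10 .
$$
Thus $q_N/N^2$ has a positive limit, and so does $N\sigma$ by (C.1). The sum in (C.2) equals
$$
2q_N\Big(\frac{p_{11}-p_{12}}{V_1}+\frac{p_{22}-p_{12}}{V_2}\Big)=\frac{4q_N}N\Big(\frac47-\frac{20}{37}+o(1)\Big).
$$
Since $4/7>20/37$, the ratio $B/\sigma$ has a positive limit. ∎

### Appendix D: Proof of Proposition 1

Define $D$, $g$ and $T$ from the weights of the parameter $0$, with $k_i=3$, and keep $\Psi$ centered at $\theta^\star$. Then $D=\operatorname{diag}(N,\dots,N,N^2)$ and $\pi_{i,k}=1/N$. Lemma 1(b) and (c) hold everywhere with absolute constants, because their proofs need only $p_\omega\le1=w_\omega$.

On $\mathcal B(\theta^\star,2)$, every state has probability $\gtrsim q:=e^{-5\|\theta^\star\|_\infty}$. In each dyad, some state has probability at least $1/4$. Keeping the pairs in (A.1) that contain this state gives $\operatorname{Var}Z_d(x)\gtrsim q\sum_{\omega\in d}z_\omega(x)^2$. The proof of Lemma 1(a) then shows that $x^\top Hx\gtrsim q\,x^\top Dx$.

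Let $Hx=Dy$ with $|y|_\infty\le1$. Then
$$
q\,x^\top Dx\lesssim|Dx|_1\le\sqrt3\,N\,(x^\top Dx)^{1/2},
$$
so $|Dx|_1\lesssim N^2/q$ and $|r|\lesssim1/q$. Consider the two equations belonging to node $i$. Their diagonal block has smallest eigenvalue $\gtrsim qN$. By Lemma 1(b) and (c), all their other terms add up to $O(N+|Dx|_1/N)=O(N/q)$. Hence $|\!|\!|H^{-1}D|\!|\!|_\infty\lesssim q^{-2}$.

By Hoeffding's inequality, $|D^{-1}S|_\infty\lesssim\sqrt{\log N/N}$ with probability at least $1-1/N$. Step 3 of the proof of Theorem 1 completes the argument. ∎
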